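\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bt}{\mathring{\mathbf{t}}}
\newcommand{\CalQ}{\mathcal{Q}}
\newcommand{\CalT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}

\title[A symmetric product formula for $Q$-operators]{A symmetric product formula for the $Q$-operators of the flavored Toda chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of Jeong, Kimura and Lee on the $q$-deformed flavored Toda chain.
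We write the product $\bQ(u)\bQ(v)$ of two Baxter operators as an ordered product of factors, each of which is symmetric in $u$ and $v$.
This proves commutativity in one step, for all positions of the flavors.
A three-term recursion for the shifted quotients gives the Lax matrices, and the product formula for formal series gives the commutativity of the Hamiltonians.
We also verify directly the cluster transformations that move a flavor.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and summary}\label{sec:intro}

The Baxter operator of the open $q$-deformed Toda chain is a product of quantum dilogarithms, one for each step of a sequence of cluster mutations.
This description is due to Schrader and Shapiro~\cite{SS}.
Jeong, Kimura and Lee~\cite{JKL} extended it to the \emph{flavored} Toda chain, in which some sites carry an additional factor.

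Our aim is to give simpler proofs of \cite[Theorems~1.1--1.3]{JKL}.
The earlier arguments group the dilogarithms by the sites of the chain, and therefore need identities between whole groups.
Once the grouping is dropped, all the factors obey the same rule, and these identities become unnecessary.

\medskip

Fix $b>0$, an integer $N\geq2$, a set $F\subseteq\{2,\dots,N\}$ with indicator function $\one_F$, and real parameters $m_k$ for $k\in F$.
Let $x_k$ and $p_k=\frac{1}{2\pi i}\partial_{x_k}$ act on $L^2(\BR^N)$, and let $\varphi$ be Faddeev's quantum dilogarithm.
Put
\[
\alpha_k=p_k\quad(1\le k\le N),\qquad
\beta_k=p_k+x_k-x_{k-1}\quad(2\le k\le N),
\]
and $\gamma_k=x_k-x_{k-1}-m_k$ for $k\in F$. The operators of \cite{JKL} are
\begin{gather*}
T_k(u)=\varphi(\gamma_k+u)^{\one_F(k)}\varphi(\beta_k+u)\varphi(\alpha_k+u),\\
\bQ_k(u)=\varphi(\alpha_1+u)T_2(u)\cdots T_k(u).
\end{gather*}
They are unitary for real $u$.
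The quiver $\CalQ_N[F]$ and its mutation sequence are recalled in Section~\ref{sec:Q}.

\begin{Theorem}[{\cite[Theorem~1.1]{JKL}}]\label{thm:Q}
The Baxter operator of the \emph{follow the arrow} mutation sequence of $\CalQ_N[F]$ is $\bQ_N(u)$, and
\[
\bQ_N(u)\bQ_N(v)=\bQ_N(v)\bQ_N(u),\qquad u,v\in\BR.
\]
\end{Theorem}

Write $\bQ_N(u)=\varphi(y_1+u)\cdots\varphi(y_n+u)$.
The commutativity can be read off from the formula
\begin{equation}\label{eq:main}
\bQ_N(u)\bQ_N(v)=\prod_{j=1}^{n}\Biggl[\Biggl(\,\prod_{\substack{i<j\\ [y_i,y_j]\neq0}}\varphi(y_i+y_j+u+v)\Biggr)\varphi(y_j+u)\varphi(y_j+v)\Biggr],
\end{equation}
which we prove in a few lines in Proposition~\ref{prop:product}.
In all products the index increases from left to right.

Next put $q=e^{\pi ib^2}$, $z=e^{2\pi bu}$, $P_k=e^{2\pi bp_k}$, $X_k=e^{2\pi bx_k}$ and $M_k=e^{2\pi bm_k}$.
Let $\CalT_N[F]$ be the quantum torus generated by the $P_k^{\pm1}$, $X_k^{\pm1}$ and the central $M_k^{\pm1}$.
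The Lax matrices are
\[
L_k(u)=\begin{pmatrix}
1+zP_k & z\bigl(qP_k+\one_F(k)M_k^{-1}\bigr)X_k\\
X_k^{-1} & \one_F(k)\,zM_k^{-1}
\end{pmatrix}.
\]
As in \cite{JKL}, the quotient below is evaluated algebraically through the functional equation of~$\varphi$.

\begin{Theorem}[{\cite[Theorem~1.2]{JKL}}]\label{thm:transfer}
For $1\le k\le N$, the quotient $\bt_k(u)=\bQ_k(u-ib/2)\bQ_k(u+ib/2)^{-1}$ is given by
\[
\bt_k(u)=\bigl(L_k(u)\cdots L_1(u)\bigr)_{11}
=\Tr\left(\begin{pmatrix}1&0\\0&0\end{pmatrix}L_k(u)\cdots L_1(u)\right).
\]
It has the form $\sum_{r=0}^kH_{k,r}z^r$, where the $H_{k,r}\in\CalT_N[F]$ commute pairwise, $H_{k,0}=1$, and $H_{k,k}=P_1\cdots P_k$.
\end{Theorem}

The last statement compares two placements $F$ and $F'$ of the flavors. Primed objects refer to $F'$.

\begin{Theorem}[{\cite[Theorem~1.3]{JKL}}]\label{thm:move}
Suppose that $|F|=|F'|$ and that the two lists of flavor parameters, read along the chain, agree.
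Then a sequence of local cluster transformations gives an isomorphism $\Phi\colon\Frac\CalT_N[F']\to\Frac\CalT_N[F]$ with $\Phi(\bt'_N(u))=\bt_N(u)$, and so $\Phi(H'_{N,r})=H_{N,r}$ for all $r$.
Each step is a canonical transformation that carries one flavor, with its parameter, to an adjacent empty site.
If the two sites are $k$ and $k+1$, it fixes the variables of all other sites and maps $L'_{k+1}(u)L'_k(u)$ to $L_{k+1}(u)L_k(u)$.
\end{Theorem}

\medskip

The proof of commutativity in \cite[Appendices~C.3 and~C.4]{JKL} follows \cite[Section~4.1]{SS}.
It first shows $[T_k(u),T_k(v)]=0$ by expanding six dilogarithms into nine and contracting them again.
It then uses an exchange relation for $T_{k+1}(u)T_k(v)$ with a correction of four factors, and an induction on the sites. Empty sites are reached by the limits $m_k\to\infty$.
We keep the idea of \cite{SS} that the corrections produced by the pentagon identity depend only on $u+v$.
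The two auxiliary identities and the limits are replaced by the single cancellation \eqref{eq:cancel}.
We have not found \eqref{eq:main} in the literature.
For Theorem~\ref{thm:transfer}, a three-term recursion replaces \cite[(4.1)]{JKL}, which involves all the shorter chains.
For Theorem~\ref{thm:move} we use the two mutations found in \cite{JKL}, and only the verification is ours.

The commutation pattern of the $y_j$ (Lemma~\ref{lem:pattern}) is that of an \emph{oriented indifference graph}.
Such graphs govern the free parafermion models of Mann, Elman, Wood and Chapman~\cite{MEWC}, which extend those of \cite{Fen,AP}; see also \cite{KO}, and \cite{IKTY} for a vertex model containing both a free parafermion chain and the relativistic Toda chain.
Our recursion \eqref{eq:tau} shows that the shifted quotient is the generating function of independent sets studied in \cite{MEWC}.
There the coefficients are shown to commute, in the root of unity setting, by a pairing of independent sets.
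A related commutativity appears in \cite{Hw}.
We use none of these results.
Apart from the definition of quantum mutation, our input consists of the functional equation and the pentagon identity.

\subsection*{Organization of the paper}
Section~\ref{sec:conventions} sets the notation.
Theorem~\ref{thm:Q} is proved in Section~\ref{sec:Q}, and Theorems~\ref{thm:transfer} and~\ref{thm:move} in Section~\ref{sec:integrable}.
Section~\ref{sec:examples} has two small examples.
The standard dilogarithm identities are stated in Appendix~\ref{sec:functions}.

\section{Quantum torus and mutations}\label{sec:conventions}

For real affine combinations $\lambda,\mu$ of the $p_k$ and $x_k$, put $(\lambda,\mu)=2\pi i[\lambda,\mu]$.
Thus $(p_j,x_k)=\delta_{jk}$, and constants pair to zero with everything.
The quantum dilogarithm obeys two rules (Appendix~\ref{sec:functions}):
\begin{alignat}{2}
\varphi(\lambda)\varphi(\mu)&=\varphi(\mu)\varphi(\lambda)&\qquad&\text{if }(\lambda,\mu)=0,\label{eq:commute}\\
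\varphi(\lambda)\varphi(\mu)&=\varphi(\mu)\varphi(\lambda+\mu)\varphi(\lambda)&&\text{if }(\lambda,\mu)=1.\label{eq:pentagon}
\end{alignat}

In algebraic statements we treat $q$ and the $m_k$ as indeterminates, to be specialized at the end.
The torus $\CalT_N[F]$ is the free $\BZ[q^{\pm1}]$-module on the symbols $Y_\lambda=e^{2\pi b\lambda}$, where $\lambda$ is an integer combination of the $p_k$, $x_k$ and $m_k$. Its product is
\begin{equation}\label{eq:torus}
Y_\lambda Y_\mu=q^{-(\lambda,\mu)}Y_{\lambda+\mu}.
\end{equation}

Our conventions for mutations are those of \cite{SS,JKL}, which go back to \cite{FG}.
Each vertex of a quiver has an affine combination as its label, and $(e,e')$ is the signed number of arrows from $e$ to $e'$.
Mutation at the vertex labeled $e$ changes the labels by
\begin{equation}\label{eq:mutation}
e\mapsto-e,\qquad e'\mapsto e'+\max\{(e',e),0\}\,e\quad\text{at the other vertices},
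\end{equation}
and has the operator $\varphi(-e)^{-1}$.
If successive mutations take place at vertices whose current labels are $\lambda_1,\dots,\lambda_s$, the inverse of the composed operator is
\begin{equation}\label{eq:G}
G=\varphi(-\lambda_1)\cdots\varphi(-\lambda_s).
\end{equation}
The cluster transformation from the final seed to the initial one is $\Ad_G$.

\section{The Baxter $Q$-operator}\label{sec:Q}

List the arguments of the factors of $\bQ_N(0)$ in order:
\begin{equation}\label{eq:list}
(y_1,\dots,y_n)=(\alpha_1;\ \gamma_2,\beta_2,\alpha_2;\ \dots;\ \gamma_N,\beta_N,\alpha_N),\qquad n=2N-1+|F|.
\end{equation}
Here and below the undefined entries, namely $\beta_1$ and $\gamma_k$ for $k\notin F$, are left out.

\begin{Lemma}\label{lem:pattern}
There are integers $0=r_1\le r_2\le\dots\le r_n$ with $r_j<j$ such that
\[
(y_j,y_i)=0\quad\text{for }1\le i\le r_j,\qquad (y_j,y_i)=1\quad\text{for }r_j<i<j.
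\]
Moreover $(y_{j+1},y_j)=1$ for $1\le j<n$.
\end{Lemma}

\begin{proof}
Since $(p_k,x_k)=(-x_{k-1},p_{k-1})=1$, an entry pairs to $1$ with the earlier entries shown below it, and to $0$ with all other earlier entries:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
\gamma_k&\beta_k&\alpha_k\\ \hline
\ \beta_{k-1},\alpha_{k-1}\ &\ \beta_{k-1},\alpha_{k-1},\gamma_k\ &\ \gamma_k,\beta_k\
\end{array}
\end{equation}
In each case these form an interval of \eqref{eq:list} that ends just before the given entry.
The interval is empty only for $\alpha_1$, and its left end never moves to the left as we go along the list.
\end{proof}

\subsection{The product formula}

Put $W_j(u)=\varphi(y_1+u)\cdots\varphi(y_j+u)$ and $W_0=1$.
Every $\bQ_k$ is one of the $W_j$.

\begin{Proposition}\label{prop:product}
For $1\le j\le n$,
\begin{equation}\label{eq:step}
W_j(u)W_j(v)=W_{j-1}(u)W_{j-1}(v)\Biggl(\,\prod_{r_j<i<j}\varphi(y_i+y_j+u+v)\Biggr)\varphi(y_j+u)\varphi(y_j+v).
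\end{equation}
Consequently \eqref{eq:main} holds, and $W_j(u)W_j(v)=W_j(v)W_j(u)$ for all $j$.
\end{Proposition}

\begin{proof}
The left side is $W_{j-1}(u)\,\varphi(y_j+u)\,W_{j-1}(v)\,\varphi(y_j+v)$.
Move $\varphi(y_j+u)$ to the right through $W_{j-1}(v)$.
By \eqref{eq:commute} and \eqref{eq:pentagon}, this inserts $\varphi(y_i+y_j+u+v)$ just after $\varphi(y_i+v)$ for each $i$ with $r_j<i<j$.
If $i<l<j$, then $r_l\le r_j<i$, so
\begin{equation}\label{eq:cancel}
(y_i+y_j,\,y_l)=-1+1=0.
\end{equation}
Each inserted factor therefore commutes with all later factors of $W_{j-1}(v)$.
Sliding the inserted factors to the right, and keeping their mutual order, gives \eqref{eq:step}.
The factor by which \eqref{eq:step} multiplies $W_{j-1}(u)W_{j-1}(v)$ is symmetric in $u$ and $v$, and the remaining claims follow by iteration.
\end{proof}

\subsection{The mutation sequence}

The quiver $\CalQ_N=\CalQ_N[\{2,\dots,N\}]$ has vertices $v_0,\dots,v_{3N-2}$ and the arrows
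\begin{gather*}
v_{3k}\to v_{3k-1}\to v_{3k-2},\qquad v_{3k}\to v_{3k-2}\to v_{3k+1}\to v_{3k}\qquad(1\le k\le N-1),\\
v_1\to v_0\to v_3,\qquad v_{3k+1}\to v_{3k-1}\to v_{3k+3}\qquad(1\le k\le N-2).
\end{gather*}
These are exactly the positive pairings of the labels%
\footnote{This is the quiver of \cite[Figure~1]{JKL}. The list in \cite[Definition~3.1]{JKL} prints $v_{3k+1}\to v_{3k-2}$ in place of $v_{3k+1}\to v_{3k-1}$, and \cite[(3.1)]{JKL} has the opposite sign of the $x_k$. Our signs agree with that figure, with the formula for $\bQ_N$ in \cite{JKL}, and with the labels of \cite{SS} when $F=\varnothing$.}
\begin{gather*}
v_0=-p_1-u,\qquad v_{3N-2}=p_N+w,\\
v_{3k-2}=p_k+x_k-x_{k+1}+m_{k+1},\qquad v_{3k-1}=-p_{k+1}-m_{k+1},\qquad v_{3k}=x_{k+1}-x_k,
\end{gather*}
where $1\le k\le N-1$ and $w\in\BR$.
To obtain $\CalQ_N[F]$, one merges $v_{3k-5}$ and $v_{3k-4}$ for every $k\in\{2,\dots,N\}\setminus F$, adding their labels.
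Number the resulting vertices $0,\dots,n$ in the same order.
With $y_0=-u$ and $y_{n+1}=-w$, their labels are the consecutive differences
\begin{equation}\label{eq:labels}
e_j=y_j-y_{j+1},\qquad 0\le j\le n.
\end{equation}
The follow the arrow sequence mutates the vertices $0,1,\dots,n-1$ in turn. Its Baxter operator is, by definition, the product \eqref{eq:G}.

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Commutativity is Proposition~\ref{prop:product}.
We claim that when vertex $j-1$ is about to be mutated, its label is $-y_j-u$ and the vertices $l\geq j$ still have their initial labels.
This holds for $j=1$. Suppose it holds for some $j<n$. We have
\[
(e_l,-y_j-u)=(y_{l+1},y_j)-(y_l,y_j).
\]
By Lemma~\ref{lem:pattern}, the numbers $(y_l,y_j)$ for $l=j,\dots,n+1$ read $0,1,\dots,1,0,\dots,0$, with at least one $1$.
So the difference is $1$ for $l=j$ and is at most $0$ for $l>j$.
By \eqref{eq:mutation}, vertex $j$ acquires the label $e_j-y_j-u=-y_{j+1}-u$, and the later vertices are unchanged.
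This proves the claim, and \eqref{eq:G} becomes $W_n(u)=\bQ_N(u)$.
\end{proof}

\section{The quantum integrable system}\label{sec:integrable}

\subsection{Transfer matrices and Lax matrices}

We now read $\varphi(\lambda+u)$ as the formal series $\Psi(zY_\lambda)$ of Appendix~\ref{sec:functions}.
The shifts $u^\pm=u\pm ib/2$ stand for $z\mapsto q^{\pm1}z$.
The functional equation and \eqref{eq:torus} give, respectively,
\begin{equation}\label{eq:shift}
\begin{gathered}
\varphi(\lambda+u^-)=(1+zY_\lambda)\varphi(\lambda+u^+),\\
\varphi(\mu+u^-)Y_\lambda=Y_\lambda\varphi(\mu+u^+)\quad\text{if }(\lambda,\mu)=1.
\end{gathered}
\end{equation}

\begin{Lemma}\label{lem:tau}
The quotients $\tau_j=W_j(u^-)W_j(u^+)^{-1}$ satisfy $\tau_0=1$ and
\begin{equation}\label{eq:tau}
\tau_j=\tau_{j-1}+zY_{y_j}\tau_{r_j}.
\end{equation}
In particular they lie in $\CalT_N[F][z]$.
\end{Lemma}

\begin{proof}
The first rule in \eqref{eq:shift} gives $\tau_j=\tau_{j-1}+zW_{j-1}(u^-)Y_{y_j}W_{j-1}(u^+)^{-1}$.
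Move $Y_{y_j}$ to the left.
It changes $u^-$ to $u^+$ in the factors with $r_j<i<j$, which then cancel, and it commutes with the factors with $i\le r_j$.
\end{proof}

The rules \eqref{eq:shift} are also the functional equations of Faddeev's function, for every $b>0$.
Hence setting $q=e^{\pi ib^2}$ in the polynomials $\tau_j$ gives the quotients in the sense of \cite{JKL}.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We have $\bt_k=\tau_j$ when $y_j=\alpha_k$.
Let $s_k=\tau_{j-1}$ when $y_j=\beta_k$, and let $s_1=1$.
For $k\ge2$, table \eqref{eq:table} shows that $\tau_{r_j}$ equals $s_{k-1}$ if $y_j$ is $\gamma_k$ or $\beta_k$, and equals $\bt_{k-1}$ if $y_j=\alpha_k$.
So \eqref{eq:tau}, applied to the entries of site $k$, reads
\begin{equation}\label{eq:site}
s_k=\bt_{k-1}+\one_F(k)\,zY_{\gamma_k}s_{k-1},\qquad
\bt_k=s_k+zY_{\beta_k}s_{k-1}+zP_k\bt_{k-1}.
\end{equation}
Since $Y_{\gamma_k}=M_k^{-1}X_kX_{k-1}^{-1}$ and $Y_{\beta_k}=qP_kX_kX_{k-1}^{-1}$, this is the same as
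\[
\begin{pmatrix}\bt_k\\ X_k^{-1}s_k\end{pmatrix}
=L_k(u)\begin{pmatrix}\bt_{k-1}\\ X_{k-1}^{-1}s_{k-1}\end{pmatrix}.
\]
For $k=1$ the vector on the left is the first column of $L_1(u)$. This proves the Lax formula.
By induction from \eqref{eq:site}, we have $\deg s_k\le k-1$, and $\bt_k$ has constant term $1$ and leading term $P_1\cdots P_kz^k$.

The proof of Proposition~\ref{prop:product} used only the rules \eqref{eq:commute} and \eqref{eq:pentagon}, which hold for formal series too.
Thus $\bQ_k(u)$ and $\bQ_k(v)$ commute as series in independent variables $z$ and $z'=e^{2\pi bv}$.
Rescaling these variables by $q^{\pm1}$ and taking quotients gives $[\bt_k(u),\bt_k(v)]=0$.
So $[H_{k,r},H_{k,s}]=0$ after extending scalars to $\mathbb{Q}(q)$.
The $H_{k,r}$ lie in the free $\BZ[q^{\pm1}]$-module $\CalT_N[F]$, so the identity holds there. It therefore holds for every value $q\in\BC^\times$, including roots of unity.
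\end{proof}

\subsection{Moving a flavor}

\begin{proof}[Proof of Theorem~\ref{thm:move}]
Moving flavors to the left, one empty site at a time, takes both $F$ and $F'$ to $\{2,\dots,|F|+1\}$ and preserves the order of the parameters.
So it suffices to treat one move.
Let $k\geq2$ and $l=k+1$, with $k\notin F$, $l\in F$, $F'=(F\setminus\{l\})\cup\{k\}$ and $m'_k=m_l=m$.
Identify the two tori by $M'_k=M_l$, and put
\[
\xi=\gamma_l-\alpha_k=x_l-x_k-p_k-m,\qquad
\eta=\gamma'_k-\beta_k=-p_k-m,\qquad
\Phi=\Ad_{\varphi(\xi)}\Ad_{\varphi(\eta)}.
\]
The only nonzero pairings of $\xi$ and $\eta$ with the canonical variables are
\begin{equation}\label{eq:pairings}
(\xi,p_k)=1,\qquad(\xi,x_k)=(\xi,p_l)=(\eta,x_k)=-1.
\end{equation}
Being an automorphism, $\Phi$ preserves the canonical relations.
By \eqref{eq:pairings} it fixes the flavor parameters, the variables of the other sites, and also $X_l$ and $P_kP_l$.

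\emph{The Lax product.}
Put $\kappa=p_k+x_k$ and $\rho=\kappa+p_l$.
Multiplying out, both $L'_lL'_k$ and $L_lL_k$ have the form
\[
\begin{pmatrix}
1+z(A+D)+z^2P_kP_l& zB+z^2C\\
X_l^{-1}(1+zD)& zX_l^{-1}B
\end{pmatrix},
\]
with $A,B,C,D$ as in the outer columns of the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
&L'_lL'_k&\text{after }\Ad_{\varphi(\eta)}&L_lL_k\\ \hline
A&Y_{p_l}+Y_{\beta_l}&Y_{p_l}+Y_{p_l+\xi}+Y_{\beta_l}&Y_{p_l}+Y_{\beta_l}\\
B&Y_\kappa+Y_{\kappa+\eta}&Y_\kappa&Y_\kappa\\
C&Y_\rho+Y_{\rho+\eta}+Y_{\rho+\xi}&Y_\rho+Y_{\rho+\xi}&Y_\rho\\
D&Y_{p_k}&Y_{p_k}&Y_{p_k}+Y_{p_k+\xi}
\end{array}
\]
By \eqref{eq:pairings} and the conjugation rule \eqref{eq:Ad}, $\Ad_{\varphi(\eta)}$ takes the first column to the second; in row $A$ we use $\beta_l+\eta=p_l+\xi$.
By the same rule, $\Ad_{\varphi(\xi)}$ takes the second column to the third.
Hence $\Phi(L'_lL'_k)=L_lL_k$, and Theorem~\ref{thm:transfer} gives $\Phi(\bt'_N)=\bt_N$.

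\emph{The quiver.}
Consider the following five labels \eqref{eq:labels} of $\CalQ_N[F]$:
\[
\alpha_{k-1}-\beta_k,\qquad \beta_k-\alpha_k,\qquad -\xi,\qquad \gamma_l-\beta_l,\qquad \beta_l-\alpha_l.
\]
Their pairings with $-\xi$ are $0,-1,0,1,1$. Mutation at the third vertex therefore gives
\[
\alpha_{k-1}-\beta_k,\qquad \beta_k-\alpha_k,\qquad \xi,\qquad \alpha_k-\beta_l,\qquad -\eta.
\]
The pairings of these with $-\eta$ are $1,-1,1,-1,0$. Mutation at the fifth vertex gives
\[
\alpha_{k-1}-\gamma'_k,\qquad \beta_k-\alpha_k,\qquad \beta_l-\alpha_l,\qquad \alpha_k-\beta_l,\qquad \gamma'_k-\beta_k.
\]
Every other label is free of $p_k$ and $x_k$, and contains $p_l$ with coefficient $0$ or $1$.
Its pairings with $-\xi$ and $-\eta$ are at most $0$, so it does not change.
We have reached the labels of $\CalQ_N[F']$, and by \eqref{eq:G} the cluster transformation of these two mutations is $\Phi$.
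\end{proof}

\section{Examples}\label{sec:examples}

\subsection{$N=2$}
For $F=\{2\}$ the list is $(\alpha_1,\gamma_2,\beta_2,\alpha_2)$ and $(r_j)=(0,0,0,1)$.
With $S(\lambda)=\varphi(\lambda+u)\varphi(\lambda+v)$ and $E(\lambda)=\varphi(\lambda+u+v)$, formula \eqref{eq:main} is
\begin{align*}
\bQ_2(u)\bQ_2(v)={}&S(\alpha_1)\cdot E(\alpha_1+\gamma_2)S(\gamma_2)\cdot E(\alpha_1+\beta_2)E(\gamma_2+\beta_2)S(\beta_2)\\
&\cdot E(\gamma_2+\alpha_2)E(\beta_2+\alpha_2)S(\alpha_2).
\end{align*}

\subsection{$N=3$}
For $F=\{2,3\}$ we have $(r_j)=(0,0,0,1,2,2,4)$.
The recursion \eqref{eq:tau} gives $H_{3,1}=\sum_{j=1}^7Y_{y_j}$ and
\[
H_{3,2}=P_2P_1+(Y_{\gamma_3}+Y_{\beta_3})(P_1+Y_{\gamma_2})+P_3(P_1+Y_{\gamma_2}+Y_{\beta_2}+P_2),
\]
in agreement with \cite[Section~5.1]{JKL}.

\appendix

\section{Quantum dilogarithms}\label{sec:functions}

\subsection{Faddeev's function}
The function $\varphi$ is the meromorphic continuation of
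\[
\varphi(s)=\exp\left(\frac14\int_{\BR+i0}\frac{e^{-2ist}}{\sinh(bt)\sinh(t/b)}\,\frac{dt}{t}\right),\qquad|\operatorname{Im}s|<\frac{b+b^{-1}}{2}.
\]
It has modulus one on $\BR$ and satisfies $\varphi(s-ib/2)=(1+e^{2\pi bs})\varphi(s+ib/2)$.
The pentagon identity \cite{FKV,Wor} is the equality of unitary operators
\[
\varphi(p)\varphi(x)=\varphi(x)\varphi(p+x)\varphi(p)\quad\text{on }L^2(\BR),\qquad p=\tfrac{1}{2\pi i}\partial_x.
\]
Real affine combinations $\lambda,\mu$ of the $p_k$ and $x_k$ define self-adjoint operators whose unitary groups satisfy the Weyl relations.
If $(\lambda,\mu)=0$, these groups commute, which gives \eqref{eq:commute}.
If $(\lambda,\mu)=1$, the pair is unitarily equivalent to a multiple of the pair $p,x$ by the Stone--von Neumann theorem, which gives \eqref{eq:pentagon}.
Thus Proposition~\ref{prop:product} holds on all of $L^2(\BR^N)$.

\subsection{The formal series}
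Let $\Psi\in\mathbb{Q}(q)[[U]]$ be the unique series with
\[
\Psi(0)=1,\qquad\Psi(q^{-1}U)=(1+U)\Psi(qU).
\]
The formal pentagon identity of Sch\"utzenberger, Faddeev--Volkov and Faddeev--Kashaev states that
\[
\Psi(U)\Psi(V)=\Psi(V)\Psi(qUV)\Psi(U)\qquad\text{if }UV=q^{-2}VU.
\]
See \cite{FK} and \cite[Section~1.1]{Kel}; the parameter $q^{1/2}$ of \cite{Kel} is our $q^{-1}$.
Read $\varphi(\lambda+u)$, $\varphi(\lambda+v)$ and $\varphi(\lambda+u+v)$ as $\Psi(zY_\lambda)$, $\Psi(z'Y_\lambda)$ and $\Psi(zz'Y_\lambda)$.
These are invertible series in the central variables $z,z'$.
Then \eqref{eq:commute} follows from \eqref{eq:torus}.
Rule \eqref{eq:pentagon} for the arguments $\lambda+u$ and $\mu+v$ is the case $U=zY_\lambda$, $V=z'Y_\mu$.

\subsection{Conjugation}
The automorphism $\Ad_{\varphi(\xi)}$ of $\Frac\CalT_N[F]$ that defines quantum mutation \cite{FG} sends $Y_\lambda$ to $Y_\lambda\Psi(q^{-2(\xi,\lambda)}Y_\xi)\Psi(Y_\xi)^{-1}$.
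By the functional equation, this ratio of series is a finite product of factors $(1+q^{2a+1}Y_\xi)^{\pm1}$ with $a\in\BZ$, so the automorphism is defined for every $q\in\BC^\times$.
The ratio is $1+q^{-1}Y_\xi$ if $(\xi,\lambda)=1$, and $(1+qY_\xi)^{-1}$ if $(\xi,\lambda)=-1$. Hence
\begin{equation}\label{eq:Ad}
\Ad_{\varphi(\xi)}\colon\quad
\begin{cases}
Y_\lambda\mapsto Y_\lambda+Y_{\lambda+\xi}&\text{if }(\xi,\lambda)=1,\\
Y_\lambda\mapsto Y_\lambda&\text{if }(\xi,\lambda)=0,\\
Y_\lambda+Y_{\lambda+\xi}\mapsto Y_\lambda&\text{if }(\xi,\lambda)=-1.
\end{cases}
\end{equation}

\end{document}
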